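\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Simplicial cones are nonlocal minimal clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partition of $\R^d$ into the cones over the faces of a regular simplex minimizes the sum of the fractional perimeters of its phases, in every dimension $d\ge 2$ and for every $s\in(0,1)$. It is the only minimizer with its own exterior datum, and it satisfies a quadratic stability inequality. In particular, the tetrahedral singularity of soap films occurs for all fractional perimeters. This is the nonlocal counterpart of a theorem of Lawlor and Morgan. The proof introduces nonlocal paired calibrations, whose existence was raised as a problem by Cesaroni and Novaga.
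\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a $k$-cluster we mean a partition $\mathcal E=(E_1,\dots,E_k)$ of $\R^d$ into measurable sets, its phases, defined up to null sets. Given $s\in(0,1)$ and an open set $\Omega$, the fractional perimeter of $\mathcal E$ in $\Omega$ is
\begin{equation}\label{per}
\mathcal P_s(\mathcal E;\Omega):=\sum_{i=1}^k\Per_s(E_i;\Omega),
\end{equation}
where, as in \cite{crs},
\[
\Per_s(E;\Omega):=\frac12\iint_{\R^{2d}\setminus(\Omega^c\times\Omega^c)}\frac{|\chi_E(x)-\chi_E(y)|^2}{|x-y|^{d+s}}\,dx\,dy .
\]
A cluster is a local minimizer if, for every ball $B_R$, it minimizes $\mathcal P_s(\cdot\,;B_R)$ among the clusters that agree with it outside $B_R$.

Colombo and Maggi \cite{cm} proved existence and partial regularity of isoperimetric clusters for \eqref{per}. They showed that blow-ups are locally minimizing cones, and posed the problem of understanding the singularities. Gabard and Millot \cite{gm} obtained \eqref{per} as the limit of vectorial fractional Allen--Cahn energies, and studied regularity for more general surface tensions.

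For the classical perimeter the basic singularities are the \emph{simplicial cones}. For $3\le k\le d+1$ let
\[
V:=\{z\in\R^k:\ z_1+\dots+z_k=0\},
\]
identify $\R^d$ isometrically with $V\times\R^{d-k+1}$, and write $x_1,\dots,x_k$ for the coordinates of the component of $x\in\R^d$ in $V$. The simplicial cone $\mathcal C$ with $k$ phases is given by
\begin{equation}\label{cone}
C_i:=\{x\in\R^d:\ x_i>x_j\ \text{ for all } j\ne i\},\qquad i=1,\dots,k.
\end{equation}
For $k=3$ this is the triple junction with angles of $120$ degrees, and for $k=4$ it is the tetrahedral cone. These are the two singular cones in Taylor's theorem on soap films \cite{taylor}. Lawlor and Morgan \cite{lm} proved that $\mathcal C$ minimizes the classical perimeter in all dimensions, by the method of paired calibrations (see also \cite{brakke}).

Much less is known for \eqref{per}. With two phases, half-spaces are minimizing \cite{crs} and are the only minimizing cones in the plane \cite{sv}. Nonlocal calibrations for two phases were introduced by Cabr\'e \cite{cabre} and Pagliari \cite{pagliari}, and singular minimizing cones have recently been found in dimensions seven and higher \cite{palatucci,np,dpw}. With more phases, Cesaroni and Novaga \cite{cn} proved by compactness that, for $s$ close to $1$, the triple junction is the only singular minimizing cone in the plane. They conjectured that this holds for all $s$, and asked whether the calibrations of \cite{cabre,pagliari} have a paired version for clusters \cite[Remark 3.5]{cn}. We have found no cone with four or more phases in the literature that is proved to be minimizing, for any value of $s$.

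In Theorem \ref{main} we show that \emph{every simplicial cone is a local minimizer of \eqref{per}, for every $s\in(0,1)$ and in every dimension}. More precisely, if $\mathcal E$ agrees with $\mathcal C$ outside $B_R$, then
\[
\mathcal P_s(\mathcal E;B_R)-\mathcal P_s(\mathcal C;B_R)\ge \frac{c}{R^{d+s}}\Big(\sum_{i=1}^k|E_i\triangle C_i|\Big)^2
\]
with $c=c(d,s)>0$. We do not address the classification of all minimizing cones.

The proof is by a nonlocal paired calibration, which we define in Section \ref{seccal}. Any union of phases of $\mathcal C$ is monotone along a cone of directions. It therefore minimizes every perimeter that only sees these directions, by the argument used for half-spaces in \cite{pagliari}. We write $\mathcal P_s$ as a superposition of such directional perimeters, plus a nonnegative quadratic form that vanishes on gradients. Since the vector of the characteristic functions of the $C_i$ is the gradient of $\max_i x_i$, up to a constant, the cone minimizes both parts. The use of the gradient structure is reminiscent of Lin's proof of the minimality of $x/|x|$ \cite{lin}. The combination of a sign condition in space with one in frequency is familiar from linear programming bounds \cite{ce}.

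In Section \ref{secgauss} we construct the superposition, by collapsing the intermediate coordinates of a Gaussian vector. In Section \ref{secmom} we prove that the remaining quadratic form is nonnegative. This reduces to a problem on the real line in which the number of phases no longer appears, and then to a few inequalities between explicit constants.

\section{Paired calibrations}\label{seccal}

For $v\in\R^k$ and $S\subset\{1,\dots,k\}$ we set $v_S:=\sum_{i\in S}v_i$ and $E_S:=\bigcup_{i\in S}E_i$. We call $S$ proper if $0<|S|<k$. We denote by $\Pi$ the orthogonal projection of $\R^k$ onto $V$, and by $Z$ a standard Gaussian vector in $\R^k$. Balls $B_R$ are centered at the origin.

\begin{definition}\label{defcal}
A \emph{paired calibration of order $s$} is a finite positive measure $\mu$ on the pairs $(S,z)$, with $S$ proper and $z\in V$, such that $\int|z|\,d\mu<\infty$ and:
\begin{itemize}
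\item[i)] for $\mu$-a.e. $(S,z)$ we have $z_i\ge z_j$ whenever $i\in S$ and $j\notin S$;
\item[ii)] $\displaystyle\int \xi_S\,v_S\,\big(1-\cos(\xi\cdot z)\big)\,d\mu=(\xi\cdot v)\big(1-e^{-|\xi|^2/2}\big)$ for all $\xi,v\in V$;
\item[iii)] $\displaystyle\int v_S^2\,|\xi\cdot z|^s\,d\mu\le |v|^2\,\E|\xi\cdot Z|^s$ for all $\xi,v\in V$.
\end{itemize}
\end{definition}

Conditions ii) and iii) take the place of the vanishing of the divergence and of the bound on the norm in the classical method.

\begin{proposition}\label{propcal}
Let $\mu$ be a paired calibration of order $s$. There is $\kappa=\kappa(d,s)>0$ such that every $k$-cluster $\mathcal E$ that agrees with $\mathcal C$ outside $B_R$ satisfies
\begin{equation}\label{deficit}
\kappa\big(\mathcal P_s(\mathcal E;B_R)-\mathcal P_s(\mathcal C;B_R)\big)\ge 2\int\!\!\int_0^\infty\big|\{x\in E_S:\ x+tz\notin E_S\}\big|\,\frac{dt}{t^{1+s}}\,d\mu(S,z).
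\end{equation}
\end{proposition}

\begin{proof}
We have $\mathcal P_s(\mathcal C;B_R)<\infty$, and we may assume $\mathcal P_s(\mathcal E;B_R)<\infty$. Let $f=(\chi_{E_i})_i$, $f^0=(\chi_{C_i})_i$ and $u=f-f^0$. Then $u\in H^{s/2}(\R^d;V)$ and $u=0$ outside $B_R$. Write $\delta_zf(x)=f(x+z)-f(x)$ and, for scalar or vector functions,
\[
[f,h]_z:=\int_0^\infty\!\!\int_{\R^d}\delta_{tz}f\cdot\delta_{tz}h\,dx\,\frac{dt}{t^{1+s}} .
\]
Since $\int|\delta_zf^0||\delta_zu|\,dx\le C\min(1,|z|)$, all the mixed terms below converge absolutely. Let $W$ be a standard Gaussian vector in $\R^d$. In polar coordinates we find, for a suitable $\kappa>0$,
\begin{equation}\label{expand}
\kappa\big(\mathcal P_s(\mathcal E;B_R)-\mathcal P_s(\mathcal C;B_R)\big)=\E[u,u]_W+2\,\E[f^0,u]_W .
\end{equation}

Up to a null set, $C_S=\{\max_{i\in S}x_i>\max_{j\notin S}x_j\}$. Hence i) gives $\delta_{tz}f^0_S\in\{0,1\}$ a.e., and
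\[
|\delta_{tz}f_S|^2-|\delta_{tz}f^0_S|^2=|\delta_{tz}f_S|-\delta_{tz}f_S+\delta_{tz}u_S .
\]
The last term has zero integral in $x$, and the sum of the first two is twice the characteristic function of $\{x\in E_S: x+tz\notin E_S\}$. So the right-hand side of \eqref{deficit} equals
\begin{equation}\label{expand2}
\int[u_S,u_S]_z\,d\mu+2\int[f^0_S,u_S]_z\,d\mu .
\end{equation}
We compare \eqref{expand} and \eqref{expand2} term by term. By Plancherel's theorem, for some $c_s>0$,
\[
[u_S,u_S]_z=c_s\int|\xi\cdot z|^s|\hat u_S(\xi)|^2d\xi,\qquad \E[u,u]_W=c_s\,\E|Z_1|^s\int|\xi|^s|\hat u(\xi)|^2d\xi .
\]
We apply iii) to the component of $\xi$ in $V$, whose length is at most $|\xi|$, and to the real and imaginary parts of $\hat u(\xi)$. This gives $\int[u_S,u_S]_z\,d\mu\le\E[u,u]_W$.

It remains to show that the mixed terms coincide. Fix $t>0$. For a bounded Borel map $F:V\to V$ let $\delta_z^2F(x)=2F(x)-F(x+z)-F(x-z)$, and define $\mathcal TF:V\to V$ by
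\[
v\cdot\mathcal TF=\E\big[v\cdot\delta^2_{t\Pi Z}F\big]-\int v_S\,\delta^2_{tz}F_S\,d\mu\qquad\text{for all }v\in V.
\]
The operator $\mathcal T$ is the convolution with a finite matrix-valued measure. By ii), applied to $t\xi$, it annihilates the maps $\xi e^{i\xi\cdot x}$, and hence $\nabla\psi$ for every $\psi\in C_c^\infty(V)$. Cutting off and using dominated convergence, we get the same for smooth Lipschitz $\psi$. By mollification, $\mathcal T\nabla\psi=0$ a.e. for every Lipschitz $\psi$.

Now $f^0$ depends only on the component of $x$ in $V$, and $\Pi f^0$ is the gradient of $\max_ix_i$ on $V$. Moreover $f^0-\Pi f^0$ is constant. Therefore
\[
\E\int\delta_{tW}f^0\cdot\delta_{tW}u\,dx-\int\!\!\int\delta_{tz}f^0_S\,\delta_{tz}u_S\,dx\,d\mu=\int u\cdot\mathcal T(\Pi f^0)\,dx=0 ,
\]
and we conclude by integrating in $t$.
\end{proof}

\section{A Gaussian construction}\label{secgauss}

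Let $\varphi$ be the standard Gaussian density on $\R$ and $Q(t)=\int_t^\infty\varphi$. For $a<b$ we set
\[
\alpha=Q(-a),\quad\gamma=Q(b),\quad\beta=1-\alpha-\gamma,\quad p=\frac{\varphi(b)}\beta,\quad q=\frac{\varphi(a)}\beta,\quad m=q-p .
\]
Thus $m=\E[Z_1\mid a<Z_1<b]$, and its partial derivatives satisfy
\begin{equation}\label{mder}
m_a=q(m-a)>0,\qquad m_b=p(b-m)>0,\qquad m_a+m_b=1-\Var(Z_1\mid a<Z_1<b)\le1 .
\end{equation}
We divide the indices into an upper, a middle and a lower class,
\[
U=\{j:Z_j>b\},\qquad M=\{j:a\le Z_j\le b\},\qquad L=\{j:Z_j<a\},
\]
and we collapse the interval $[a,b]$ to a point by setting
\[
X_j:=(Z_j-b)_+-(a-Z_j)_+ .
\]
From now on $\iint$ denotes integration over $\{a<b\}$ with respect to $da\,db$. We define $\mu$ by
\begin{equation}\label{defmu}
\int F(S,z)\,d\mu:=\iint 2m_a\,\E\big[F(U,\Pi X)\,\chi_{\{U\text{ proper}\}}\big].
\end{equation}
This measure does not depend on $s$, and it clearly satisfies i). It has finite mass and finite moments. Indeed $|\Pi X|\le|Z|$, we have $|b|\le|Z|$ when $U$ is proper, and $\int_{-\infty}^bm_a\,da=\E[b-Z_1\mid Z_1<b]\le1+|b|$.

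Fix $\xi,v\in V$ and let
\[
N=\xi\cdot Z,\qquad Y=\xi\cdot X,\qquad D=\xi_Uv_L-\xi_Lv_U .
\]
Since $\xi$ and $v$ have zero sum, $D=0$ unless all three classes are nonempty. We introduce two positive measures $\vartheta$ and $\rho$ on $\R$, both with finite moments:
\begin{equation}\label{defrho}
\int h\,d\vartheta:=\iint\E\big[(m_av_U^2+m_bv_L^2)\,h(Y)\big],\qquad\int h\,d\rho:=\iint\E\big[D^2h(Y)\big].
\end{equation}
The symmetry $(Z,a,b)\mapsto(-Z,-b,-a)$ exchanges $U$ with $L$ and $m_a$ with $m_b$, and changes the sign of $Y$. Hence $\vartheta$ and $\rho$ are even, and
\begin{equation}\label{mutheta}
\int v_S^2\,h(\xi\cdot z)\,d\mu=\int h\,d\vartheta\qquad\text{for even }h .
\end{equation}

We collect some rules of calculus. Let $G$ be a function of the partition $(U,M,L)$, possibly also depending smoothly on $(a,b)$. For $j\in M$ let $\Delta_j^+G$ and $\Delta^-_jG$ be the increments of $G$ when $j$ is moved to $U$ and to $L$, respectively, and let $\Delta^\pm G=\sum_{j\in M}\Delta_j^\pm G$. Let $h$ be smooth and bounded together with its derivatives, and write $h,h'$ for $h(Y),h'(Y)$. Then
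\begin{align}
\partial_b\,\E[Gh]&=\E\big[(\partial_bG-p\,\Delta^+G)\,h-\xi_U\,G\,h'\big],\label{ruleb}\\
\partial_a\,\E[Gh]&=\E\big[(\partial_aG+q\,\Delta^-G)\,h-\xi_L\,G\,h'\big],\label{rulea}\\
\E[NGh]&=\E\Big[\sum_{j\notin M}\xi_j^2\,G\,h'+\sum_{j\in M}\xi_j\,(p\,\Delta_j^+G-q\,\Delta_j^-G)\,h\Big].\label{rulez}
\end{align}
To see this, note that $X_j$ is a continuous function of $(Z_j,a,b)$ which vanishes for $j\in M$. So conditioning on $Z_j=a$ or on $Z_j=b$ has the same effect on $Y$ as conditioning on the event $j\in M$, which has probability $\beta$. The first two rules then follow by differentiation, and the third by Gaussian integration by parts in each $Z_j$, as in \cite{stein}.

The increments of $D$ are
\[
w_j^+:=\Delta_j^+D=\xi_jv_L-\xi_Lv_j,\qquad w_j^-:=\Delta^-_jD=\xi_Uv_j-\xi_jv_U .
\]
Using $\xi_M=-\xi_U-\xi_L$ and $v_M=-v_U-v_L$, we get for every $\zeta\in\R^k$
\begin{equation}\label{incr}
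\Delta^\pm D=-D,\qquad\Delta^\pm(D^2)=\sum_{j\in M}(w_j^\pm)^2-2D^2,\qquad\Delta^\pm(\zeta_MD)=-\sum_{j\in M}\zeta_j(2D+w_j^\pm).
\end{equation}

Finally, suppose that $G$ depends only on the partition and vanishes when $D=0$. Then $\E|G|\le C\alpha\beta\gamma$, so no boundary terms arise when we integrate by parts in $a$ or $b$. For $\eta\in V$ we apply \eqref{ruleb} to $\eta_LG$ and \eqref{rulea} to $\eta_UG$, and obtain
\begin{equation}\label{parts}
\iint\E\big[(\xi_U\eta_L-\xi_L\eta_U)\,G\,h'\big]=-\iint\E\big[(p\,\eta_L\Delta^+G+q\,\eta_U\Delta^-G)\,h\big].
\end{equation}
The integrand on the right is bounded by $C(\alpha\varphi(b)+\gamma\varphi(a))$, which is integrable.

\begin{lemma}\label{lemid}
For $h$ as above,
\begin{equation}\label{id}
\int h\,d\vartheta+\int h''\,d\rho=|v|^2\,\E h(N).
\end{equation}
In particular $\mu$ satisfies condition {\rm ii)}.
\end{lemma}

\begin{proof}
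Let $H:=pv_L+qv_U=mv_U-pv_M$. By \eqref{parts} with $\eta=v$ and $G=D$, we have $\int h''d\rho=\iint\E[HDh']$. From
\[
\partial_bp=-bp-p^2,\qquad\partial_bq=-pq,\qquad\partial_ap=pq,\qquad\partial_aq=-aq+q^2
\]
and $\Delta^+H=qv_M$, $\Delta^-H=pv_M$, we get
\[
\partial_bH-p\,\Delta^+H=-m_bv_L,\qquad\partial_aH+q\,\Delta^-H=m_av_U .
\]
Thus \eqref{ruleb} and \eqref{rulea} give
\[
\partial_a\E[v_UHh]-\partial_b\E[v_LHh]=\E\big[(m_av_U^2+m_bv_L^2)h\big]+\E[HDh'] .
\]
The integral of the right-hand side is the left-hand side of \eqref{id}. We apply the divergence theorem on $\{a>-r,\ b<r,\ b-a>\eps\}$, and let first $\eps\to0$ and then $r\to\infty$.

On the oblique side the flux density, with respect to $db$, is
\[
\E[(v_U+v_L)Hh]=\E[(pv_M^2-mv_Mv_U)h].
\]
It is locally bounded, and it tends to $\varphi(t)\sum_jv_j^2\,\E[h(N)\mid Z_j=t]$ as $a,b\to t$. The integral of this limit over $t\in\R$ is $|v|^2\E h(N)$.

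The flux through the side $a=-r$ tends to zero. For $|b|\ge r/2$ the second expression of $H$ gives $\E|v_UH|\le C(rQ(r/2)+\varphi(r/2))$. For $|b|\le r/2$ the first one gives $\E|v_UH|\le C(Q(r)+\varphi(r))/(Q(r/2)-Q(r))$. The side $b=r$ is symmetric, and \eqref{id} follows.

All the terms of \eqref{id} are quadratic forms in $v$, and $D$ is linear in $v$ and vanishes for $v=\xi$. Polarizing with $h=1-\cos$ and using \eqref{mutheta}, we obtain ii).
\end{proof}

The next lemma gives a differential inequality for $\rho$ which does not involve $k$.

\begin{lemma}\label{lemode}
If $|\xi|=1$, then $2\rho-y\rho'-\rho''\ge0$ in the sense of distributions.
\end{lemma}

\begin{proof}
We apply \eqref{parts} with $G=\zeta_MD$ twice: first with $\eta=v$ and $\zeta_j=\xi_j^2$, then with $\eta=\xi$ and $\zeta_j=\xi_jv_j$. In the second case the left-hand side is zero. Subtracting and using \eqref{incr}, we find
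\[
\iint\E\Big[\sum_{j\in M}\xi_j^2\,D^2h'\Big]=\iint\E\Big[\sum_{j\in M}\xi_j\Big(p\,w_j^+(2D+w_j^+)-q\,w_j^-(2D+w_j^-)\Big)h\Big].
\]
Since $w_j^\pm(2D+w_j^\pm)=\Delta_j^\pm(D^2)$, rule \eqref{rulez} with $G=D^2$ now yields
\begin{equation}\label{score}
\iint\E[D^2N\,h(Y)]=\iint\E[D^2h'(Y)] .
\end{equation}

Let $F\in C_c^\infty(\R)$ be nonnegative, and take $G=D^2$ and $h=F$ in \eqref{ruleb} and \eqref{rulea}. We multiply the first equation by $b-m$ and the second by $m-a$, and integrate by parts. By \eqref{mder} and \eqref{incr},
\begin{align*}
0\le\iint m_b\,\E\Big[\sum_{j\in M}(w_j^+)^2F\Big]&=\iint\E\Big[D^2\big((1+m_b)F-(b-m)\xi_UF'\big)\Big],\\
0\le\iint m_a\,\E\Big[\sum_{j\in M}(w_j^-)^2F\Big]&=\iint\E\Big[D^2\big((1+m_a)F+(m-a)\xi_LF'\big)\Big].
\end{align*}
The vector $X$ determines the partition, and
\[
\E[N-Y\mid X]=b\,\xi_U+m\,\xi_M+a\,\xi_L=(b-m)\xi_U-(m-a)\xi_L .
\]
We add the two inequalities, and use $m_a+m_b\le1$ and \eqref{score} with $h=F'$. This gives
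\[
0\le\iint\E\big[D^2\big(3F-(N-Y)F'\big)\big]=\int(3F+yF'-F'')\,d\rho ,
\]
which is the claim.
\end{proof}

\section{Moment estimates}\label{secmom}

In this section we verify condition iii). We use the functions $g_n(t)=\E(Z_1-t)_+^n$ and write $g=g_1$, so that
\[
g=\varphi-tQ,\qquad g_2=Q-tg,\qquad g_3=2g-tg_2,\qquad g'=-Q,\qquad g_2'=-2g,\qquad g_3'=-3g_2 .
\]

\begin{lemma}\label{lemmom}
If $\xi,v\in V$ are orthonormal, then $\int y^2\,d\rho\le\frac7{10}\int d\rho$.
\end{lemma}

\begin{proof}
\emph{Step 1: dependence on $\xi$ and $v$.} Fix $a<b$, and let $\eps_j=\chi_{\{j\in U\}}-\gamma$, $\eps_j'=\chi_{\{j\in L\}}-\alpha$ and $\tilde X_j=X_j-\E X_j$. As $\xi$ and $v$ have zero sum,
\[
Y=\sum_j\xi_j\tilde X_j,\qquad D=(\xi\cdot\eps)(v\cdot\eps')-(\xi\cdot\eps')(v\cdot\eps)=\sum_{i<j}\omega_{ij}\,d_{ij},
\]
where $\omega_{ij}=\xi_iv_j-\xi_jv_i$ and $d_{ij}=\eps_i\eps_j'-\eps_j\eps_i'$. The covariance matrix $\Sigma$ of $(\eps_1,\eps_1')$ has determinant $\alpha\beta\gamma$, the $d_{ij}$ are orthogonal, and $\sum_{i<j}\omega_{ij}^2=1$. Hence
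\begin{equation}\label{mass}
\E D^2=2\alpha\beta\gamma .
\end{equation}

The centered expressions define $T=\E[D^2Y^2]$ for all $\xi,v\in\R^n$ and all $n$. Let $\tau_{hl}=\sum_j\xi_j^hv_j^l$. By the expansion of moments in cumulants, $T$ is a linear combination, with coefficients independent of $n$, of
\[
\tau_{42},\quad\tau_{40}\tau_{02},\quad\tau_{31}\tau_{11},\quad\tau_{22}\tau_{20},\quad\tau_{30}\tau_{12},\quad\tau_{21}^2,\quad\tau_{20}^2\tau_{02},\quad\tau_{20}\tau_{11}^2 .
\]
Moreover $T$ is invariant under $v\mapsto v+t\xi$, which acts infinitesimally by $\tau_{hl}\mapsto l\,\tau_{h+1,l-1}$. Any finite family of the $\tau_{hl}$ is algebraically independent for large $n$. So $T$ is a combination of
\[
\tau_{20}(\tau_{20}\tau_{02}-\tau_{11}^2),\qquad\tau_{40}\tau_{02}-2\tau_{31}\tau_{11}+\tau_{22}\tau_{20},\qquad\tau_{30}\tau_{12}-\tau_{21}^2 .
\]
These are the sums over $i<j$ of $\omega_{ij}^2$ multiplied by $|\xi|^2$, by $\xi_i^2+\xi_j^2$ and by $\xi_i\xi_j$. Therefore
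\begin{equation}\label{T}
T=\sum_{i<j}\omega_{ij}^2\Big(A_0\,\big(|\xi|^2-\xi_i^2-\xi_j^2\big)+A_+\frac{(\xi_i+\xi_j)^2}2+A_-\frac{(\xi_i-\xi_j)^2}2\Big),
\end{equation}
where $A_0,A_\pm$ depend only on $(a,b)$. For orthonormal $\xi,v$ this shows that $\int y^2d\rho$ is a convex combination of $\iint A_0$, $\iint A_+$ and $\iint A_-$.

\smallskip
\emph{Step 2: the coefficients.} In functions of $(a,b)$ we write $g,g_2$ for the values at $b$, and $\bar g,\bar g_2$ for the values at $-a$. In particular $\E X_1=g-\bar g$.

The number $A_0$ is the coefficient of $\tau_{20}^2\tau_{02}$, to which only covariances contribute. It can thus be computed as if $(\xi\cdot\eps,\xi\cdot\eps',Y)$ and $(v\cdot\eps,v\cdot\eps')$ were independent centered Gaussian vectors, with the covariances of $(\eps_1,\eps_1',\tilde X_1)$ and of $(\eps_1,\eps_1')$. With $x=(\xi\cdot\eps,\xi\cdot\eps')$ this gives
\begin{align*}
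A_0=\alpha\beta\gamma\,\E\big[(x\cdot\Sigma^{-1}x)\,Y^2\big]&=2\alpha\beta\gamma\big(\Var X_1+\Var\,\E[X_1\mid\eps_1,\eps_1']\big)\\
&=2\alpha\beta\gamma\Big(g_2+\bar g_2+\frac{g^2}\gamma+\frac{\bar g^2}\alpha-2(g-\bar g)^2\Big).
\end{align*}
Taking $n=2$ in \eqref{T}, we get $A_\pm=\frac12\E[d_{12}^2(\tilde X_1\pm\tilde X_2)^2]$. If the indices $1$ and $2$ are in the same class, then $d_{12}=0$. Otherwise $|d_{12}|$ is the probability of the remaining class. It follows that
\begin{align*}
A_-&=\alpha\beta(1-\gamma)g_2+\gamma\beta(1-\alpha)\bar g_2+2\beta^2g\bar g,\\
A_+-A_-&=4\beta\big((1-2\beta)g\bar g-\alpha g^2-\gamma\bar g^2+2\alpha\gamma(g-\bar g)^2\big).
\end{align*}

\smallskip
\emph{Step 3: seven integrals.} Let $\sigma=1-2Q$ and
\[
K_3=\int_\R\varphi^3=\frac1{2\pi\sqrt3},\qquad K_5=\int_\R\varphi^5=\frac1{4\pi^2\sqrt5},\qquad\Theta=\int_\R\varphi^3\sigma^2=\frac{2K_3}\pi\arcsin\frac14 .
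\]
The last equality holds because $\Theta/K_3$ is the expected product of the signs of two centered Gaussian variables with correlation $1/4$. We claim the following, where the decimals are rounded:
\begin{alignat*}{3}
I_0&:=\iint\alpha\beta\gamma&&=3K_3-\tfrac16&&\approx0.108998,\\
I_1&:=\iint\alpha\beta g^2&&=\tfrac1{3\pi}-\tfrac1{12}&&\approx0.022770,\\
I_2&:=\iint\alpha\beta\gamma g_2&&=\tfrac92K_3-\tfrac16-\tfrac2{3\pi}&&\approx0.034623,\\
I_3&:=\iint\alpha\beta g_2&&=\tfrac92K_3-\tfrac13&&\approx0.080163,\\
I_4&:=\iint\beta g\bar g&&=\tfrac14-\tfrac94K_3&&\approx0.043252,\\
I_5&:=\iint\beta^2g\bar g&&=\tfrac1{12}-\tfrac34K_3&&\approx0.014417,\\
I_6&:=\iint\alpha\beta\gamma(g-\bar g)^2&&=\tfrac32K_3+\tfrac32\Theta+\tfrac56K_5-\tfrac3{20}&&\approx0.019444 .
\end{alignat*}

We first integrate in $a$. Let $\check g_n(t)=g_n(-t)$, so that $\check g-g=t$, and let $\Lambda(t)=\int_{-\infty}^t\varphi\check g$. Then
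\[
\int_{-\infty}^b\alpha\beta\,da=\Lambda(b),\qquad\Lambda(t)+\Lambda(-t)=\frac1{\sqrt\pi}-\varphi,\qquad3\int_t^\infty g^2=2\Lambda(-t)-tg^2 .
\]
An integration by parts gives
\[
I_0=\int\varphi\check gg,\quad I_1=\frac13\int\varphi\check g\,\big(2\Lambda(-t)-tg^2\big),\quad I_2+2I_1=\int\varphi\check ggg_2,\quad I_3=\frac13\int\varphi\check gg_3 .
\]
In $I_4,I_5,I_6$ the symmetry $(a,b)\mapsto(-b,-a)$ allows us to replace $\beta$ by $1-2\gamma$, and $\beta^2$ by $1-4\gamma+2\gamma^2+2\alpha\gamma$. As $\partial_a\bar g=\alpha$ and $\partial_a\bar g_2=2\bar g$, we get
\[
I_4=\frac12\int\sigma g\check g_2,\quad I_5=\frac12\int(1-4Q+2Q^2)g\check g_2+\int Qg\check g^2,\quad I_6=\frac13\int\sigma Q\,(t^3+g^3).
\]
Now set $e=g+\check g=2\varphi+t\sigma$, so that $2g=e-t$ and $2g_2=1+t^2-\sigma-te$. The function $e$ is even and $\sigma$ is odd. Keeping the even parts of the integrands, we obtain
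\begin{align*}
I_0&=\tfrac14\int\varphi(e^2-t^2),&
I_1&=\tfrac1{3\pi}-\tfrac13\int\varphi^2e+\tfrac1{24}\int t^2\varphi(e^2-t^2),\\
I_2+2I_1&=\tfrac18\int(1+t^2)\varphi(e^2-t^2),&
I_3&=\tfrac23I_0+\tfrac1{12}\int t\varphi\,(\sigma e+te^2-t-t^3),\\
I_4&=\tfrac18\int\sigma(\sigma e+te^2-t-t^3),&
I_5&=I_4+\tfrac12I_0+\tfrac18\int\varphi(\sigma^2-1),
\end{align*}
and $I_6=\frac1{48}\int\sigma(7t^3-3te^2-\sigma e^3-3t^2\sigma e)$.

Since $\sigma'=2\varphi$, for $n,i\ge1$ and for a polynomial $P$ with $P(\pm1)=0$ we have
\begin{gather*}
i\int t^n\varphi^i\sigma^j=(n-1)\int t^{n-2}\varphi^i\sigma^j+2j\int t^{n-1}\varphi^{i+1}\sigma^{j-1},\\
\int t^nP(\sigma)=-\frac2{n+1}\int t^{n+1}\varphi\,P'(\sigma).
\end{gather*}
Starting from $\int\varphi\sigma^2=\frac13$ and $\int\varphi\sigma^4=\frac15$, the first formula gives
\begin{gather*}
\int t\varphi^2\sigma=K_3,\qquad\int t^2\varphi^3=\tfrac13K_3,\qquad\int t^3\varphi^2\sigma=\tfrac43K_3,\qquad\int t\varphi^2\sigma^3=3\Theta,\\
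\int t^2\varphi\sigma^2=\tfrac13+4K_3,\qquad\int t^4\varphi\sigma^2=1+\tfrac{52}3K_3,\\
\int t^2\varphi\sigma^4=\tfrac15+24\Theta,\qquad\int t^4\varphi\sigma^4=\tfrac35+104\Theta+16K_5 .
\end{gather*}
The second then gives $\int t(\sigma^3-\sigma)=-12K_3$, $\int t^3(\sigma^3-\sigma)=-26K_3$ and
\[
\int t^3(7\sigma-6\sigma^3-\sigma^5)=156K_3+260\Theta+40K_5 .
\]
Substituting $e=2\varphi+t\sigma$, we obtain the claimed values.

\smallskip
\emph{Step 4: conclusion.} By Step 2 and the symmetry $(a,b)\mapsto(-b,-a)$,
\begin{align*}
\iint A_0&=4(I_1+I_2-I_6)<0.1519,\\
\iint A_-&=2(I_3-I_2+I_5)<0.1200,\\
\iint A_+&=2(I_3-I_2)+4I_4-6I_5-8I_1+8I_6<0.1511 .
\end{align*}
On the other hand, \eqref{mass} gives $\frac7{10}\int d\rho=\frac75I_0>0.1525$.
\end{proof}

The two properties of $\rho$ obtained so far control all the fractional moments at once.

\begin{lemma}\label{lem1d}
Let $\rho$ be an even Lipschitz function on $\R$ such that $\rho$ and $\rho'$ decay faster than any power, and $\rho''$ is a measure with finite absolute moments. Assume that
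\[
\nu:=2\rho-y\rho'-\rho''\ge0\qquad\text{and}\qquad\int y^2\rho\le\frac7{10}\int\rho .
\]
Then $\int_0^\infty y^{s-1}\rho'(y)\,dy\le0$ for every $s\in(0,1)$.
\end{lemma}

\begin{proof}
The measure $\nu$ is even, with $\int d\nu=3\int\rho$ and $\int r^2d\nu=5\int y^2\rho-2\int\rho$. Hence
\begin{equation}\label{numom}
\int\big(r^2-\tfrac12\big)\,d\nu(r)\le0 .
\end{equation}
The functions $1+y^2$ and $g_2$ solve $u''+yu'-2u=0$, and $(1+y^2)g+yg_2=\varphi$. It follows that, for $r\ge0$,
\[
\Gamma_r(y):=\frac{\big(1+\min(|y|,r)^2\big)\,g_2\big(\max(|y|,r)\big)}{4\varphi(r)}
\]
solves $2\Gamma_r-y\Gamma_r'-\Gamma_r''=\frac12(\delta_r+\delta_{-r})$, where $\delta_{\pm r}$ are Dirac masses. These functions are uniformly bounded, because $g_2(r)\le2\varphi(r)/r^3$. So $\rho-\int\Gamma_{|r|}\,d\nu(r)$ is a bounded even solution of the homogeneous equation. Being a multiple of $1+y^2$, it vanishes. Therefore
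\begin{equation}\label{repr}
-\int_0^\infty y^{s-1}\rho'\,dy=\int\Psi(|r|)\,d\nu(r),
\end{equation}
where
\[
\Psi(r):=\frac1{2\varphi(r)}\Big((1+r^2)\int_r^\infty y^{s-1}g(y)\,dy-\frac{r^{1+s}}{1+s}\,g_2(r)\Big).
\]
Each of the two terms of $\Psi$ is continuous on $[0,\infty)$ and is $O(r^{s-2})$ at infinity, which justifies the use of Fubini's theorem.

We check that $\Psi(r_0)>0$ for $r_0=1/\sqrt2$. Since $y^s\ge r_0^s$ for $y\ge r_0$,
\[
2\varphi(r_0)\,r_0^{-s}\,\Psi(r_0)\ge\frac32\int_{r_0}^\infty\frac{g(y)}y\,dy-r_0\,g_2(r_0)=\frac32\Big(\frac{\mathrm E_1(1/4)}{2\sqrt{2\pi}}-g(r_0)\Big)-r_0\,g_2(r_0),
\]
where $\mathrm E_1(x)=\int_x^\infty e^{-t}\,dt/t$. To six decimals, $\mathrm E_1(1/4)=1.044283$, $\varphi(r_0)=0.310697$ and $Q(r_0)=0.239750$. So the first term on the right exceeds $0.1006$, while $r_0g_2(r_0)<0.0990$.

Next we show that $\psi(t):=\Psi(\sqrt t)$ lies above its tangent line at $t_0=\frac12$. Differentiation gives $\Psi''-r\Psi'-3\Psi=\frac{1-s}2r^{s-2}$ for $r>0$, that is,
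\[
\mathcal L\psi:=4t\psi''+(2-2t)\psi'-3\psi=\tfrac{1-s}2\,t^{s/2-1}>0 .
\]
Thus every critical point at which $\psi>0$ is a strict local minimum. Since $\psi(t_0)>0$ and $\psi$ vanishes at infinity, we get $\lambda:=-\psi'(t_0)>0$. Let
\[
w(t):=\psi(t)-\psi(t_0)+\lambda(t-t_0).
\]
Then $w(t_0)=w'(t_0)=0$ and $w\to+\infty$ at infinity. Moreover $\mathcal Lw=\mathcal L\psi-5\lambda t+\text{const}$ is strictly decreasing and tends to $-\infty$.

If $\mathcal Lw$ has a constant strict sign between $t_0$ and some $t>0$, then $w(t)$ has the same sign. Indeed, with $J=t^{1/2}e^{-t/2}$ we have $(Jw')'=\frac J{4t}(3w+\mathcal Lw)$, and two integrations from $t_0$ give a Volterra equation with a nonnegative kernel. As $w\to+\infty$, this excludes $\mathcal Lw(t_0)\le0$. So $\mathcal Lw$ changes sign at some $t_1>t_0$, and $w\ge0$ on $[0,t_1]$. On $(t_1,\infty)$ we have $\mathcal Lw<0$, so $w$ has no negative local minimum there. Hence $w\ge0$ everywhere.

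We have shown that $\Psi(r)\ge\Psi(r_0)-\lambda(r^2-\frac12)$. By \eqref{numom}, the right-hand side of \eqref{repr} is nonnegative.
\end{proof}

\begin{proposition}\label{propex}
The measure $\mu$ defined in \eqref{defmu} is a paired calibration of order $s$, for every $s\in(0,1)$ and every $k\ge3$.
\end{proposition}

\begin{proof}
Only iii) is left to prove. We apply ii) to $t\xi$, divide by $t$ and integrate against $t^{-1-s}dt$. This gives
\[
\int\xi_Sv_S|\xi\cdot z|^s\,d\mu=(\xi\cdot v)\,\E|\xi\cdot Z|^s .
\]
So the difference between the two sides of iii) does not change if we add a multiple of $\xi$ to $v$. By homogeneity we may then assume that $\xi$ and $v$ are orthonormal.

By Lemma \ref{lemid}, $\rho''=\varphi-\vartheta$ in the sense of distributions. Hence the finite measure $\rho$ has a Lipschitz density, with $\rho'(y)=\vartheta((y,\infty))-Q(y)$ a.e., and this density has the decay required in Lemma \ref{lem1d}. The other two assumptions of that lemma are Lemmas \ref{lemode} and \ref{lemmom}. Recalling \eqref{mutheta}, we conclude that
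\[
\int v_S^2|\xi\cdot z|^s\,d\mu-\E|N|^s=2s\int_0^\infty y^{s-1}\big(\vartheta((y,\infty))-Q(y)\big)\,dy=2s\int_0^\infty y^{s-1}\rho'\,dy\le0 .\qedhere
\]
\end{proof}

\section{Minimal cones}

We can now prove the main result.

\begin{theorem}\label{main}
Let $s\in(0,1)$, $d\ge2$ and $3\le k\le d+1$, and let $\mathcal C$ be the simplicial cone \eqref{cone}. There exists $c=c(d,s)>0$ such that, for every $R>0$ and every $k$-cluster $\mathcal E$ that agrees with $\mathcal C$ outside $B_R$,
\begin{equation}\label{stab}
\mathcal P_s(\mathcal E;B_R)-\mathcal P_s(\mathcal C;B_R)\ge\frac c{R^{d+s}}\Big(\sum_{i=1}^k|E_i\triangle C_i|\Big)^2 .
\end{equation}
In particular $\mathcal C$ is a local minimizer, and in each ball it is the unique minimizer with its own exterior datum.
\end{theorem}

\begin{proof}
Minimality follows at once from Propositions \ref{propcal} and \ref{propex}. To prove \eqref{stab} we may assume $R=1$, by scaling. Fix $i\ne j$ and let
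\[
V_{ij}:=\{z\in V:\ z_i>z_j>z_l\ \text{ for all }l\ne i,j\}.
\]
In \eqref{defmu} we keep only $(a,b)\in[-2,-1]\times[1,2]$ and the event $U=\{i\}$, $M=\{j\}$. There $z=\Pi X$ is determined by the variables $z_l-z_j=X_l$, $l\ne j$, which have density $\beta\,\varphi(X_i+b)\prod_{l\ne i,j}\varphi(X_l+a)$. Hence, on every bounded subset of the cone $V_{ij}$, the measure $\mu(\{i\},\cdot)$ dominates a positive multiple of the Lebesgue measure of $V$. Keeping only $S=\{i\}$ and $t\in(1,2)$ in \eqref{deficit}, we get
\[
\mathcal P_s(\mathcal E;B_1)-\mathcal P_s(\mathcal C;B_1)\ge c\int_O\big|\{x\in E_i:\ x+z\notin E_i\}\big|\,dz,
\]
where $O=\{z\in V:\ 0<z_i-z_j<2,\ \ 3<z_j-z_l<4\text{ for all }l\ne i,j\}$.

Let $x\in E_i\cap C_j$, so that $x\in B_1$ and $0<x_j-x_i<2$. If $z\in O$ and $z_i-z_j<x_j-x_i$, then $x+z\in C_j$. Since $k\ge3$, two coordinates of $x+z$ differ by more than $3$. Thus $x+z\notin B_1$, and so $x+z\notin E_i$. The set of such $z$ has measure proportional to $x_j-x_i$. By Fubini's theorem,
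\[
\mathcal P_s(\mathcal E;B_1)-\mathcal P_s(\mathcal C;B_1)\ge c\int_{E_i\cap C_j}(x_j-x_i)\,dx\ge c\,|E_i\cap C_j|^2 ,
\]
where the last step uses $|B_1\cap\{0<x_j-x_i<t\}|\le Ct$. Since $\sum_i|E_i\triangle C_i|=2\sum_{i\ne j}|E_i\cap C_j|$, the conclusion follows.
\end{proof}

\begin{remark}
The cone $\mathcal C$ remains minimizing if the competitors are allowed additional phases inside $B_R$, because merging these phases with $E_1$ does not increase \eqref{per}.
\end{remark}

\begin{remark}
For every $s\in(0,1)$, Theorem \ref{main} shows that $d+1$ phases of a local minimizer can meet at a point of $\R^d$. It also shows that $k$ phases can meet along a set of dimension $d-k+1$. Together with the minimality of half-spaces \cite{crs}, it implies that all three cones of Taylor's theorem minimize every fractional perimeter in $\R^3$. We do not know whether they are the only minimizing cones in $\R^3$ for all $s\in(0,1)$.
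\end{remark}

\end{document}
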